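\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\ct}{\langle t\rangle}
\newcommand{\X}{\mathcal X}
\newcommand{\G}{\mathcal G}
\newcommand{\Q}{\mathcal Q}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\I}{\mathcal I}

\begin{document}

\title[MHD boundary layers of small amplitude]{Global well-posedness of the MHD boundary layer equations for Sobolev data of small amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the two-dimensional MHD boundary layer equations near a uniform tangential magnetic field, with either the Dirichlet or the perfectly conducting condition on the wall. We prove that there is a unique global solution as soon as the initial perturbation is small in $L^\infty$. Its Sobolev norm may be arbitrarily large, and neither a Gaussian weight nor a zero-mean condition is needed. For Gaussian data and the Dirichlet condition we obtain the sharp $L^2$ decay rate $t^{-3/4}$, which corrects a rate stated by Li, Xu and Yang. The proof combines the maximum principle for the Els\"asser variables with a hypocoercive energy in magnetic flux coordinates.
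\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

When a conducting fluid has large hydrodynamic and magnetic Reynolds numbers, its velocity and its magnetic field vary rapidly in a thin layer along a wall. If the two numbers are equal, Prandtl's ansatz leads to the MHD boundary layer equations \cite{GP,LXY}. We take the outer flow at rest and the outer magnetic field equal to $(1,0)$. The velocity $(u,v)$ and the magnetic field $(1+f,g)$ in $\mathbb R^2_+=\{y>0\}$ then satisfy
\begin{equation}\label{mhd}
\left\{
\begin{aligned}
&(\p_t+u\p_x+v\p_y-\p_y^2)u=\big((1+f)\p_x+g\p_y\big)f,\\
&(\p_t+u\p_x+v\p_y-\p_y^2)f=\big((1+f)\p_x+g\p_y\big)u,\\
&\p_xu+\p_yv=\p_xf+\p_yg=0,\\
&(u,v,g)|_{y=0}=0,\quad \lim_{y\to+\infty}(u,f)=0,\quad (u,f)|_{t=0}=(u_{in},f_{in}).
\end{aligned}
\right.
\end{equation}
We impose on $f$ either the Dirichlet or the perfectly conducting condition:
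\[
\mathrm{(D)}\quad f|_{y=0}=0,\qquad\qquad \mathrm{(N)}\quad \p_yf|_{y=0}=0.
\]
Li, Xu and Yang \cite[Theorem 1.1]{LiXuYang} state that problem (D) is globally well posed for data that have zero mean in $y$ and are small in a Sobolev norm with eight tangential derivatives and the weight $e^{y^2/4}$. Our aim is to show that, for both boundary conditions, only the amplitude of the data has to be small.

\smallskip
\noindent{\bf Notations.} We write $\norm{\cdot}$ for the norm of $L^2(\mathbb R^2_+)$, $\ct=1+t$, and
\[
b=1+f,\qquad z=(z^+,z^-)=(u+f,\,u-f).
\]
Thus $\max_\pm|z^\pm|=|u|+|f|$. To treat the two cases together we put
\[
\iota=1,\ \ \alpha(y)=\frac y{1+y}\ \ \text{in case (D)},\qquad\quad \iota=0,\ \ \alpha=1\ \ \text{in case (N)}.
\]
Regularity is measured along and across the magnetic field lines, by means of
\[
\p_\parallel=\p_x+\frac gb\,\p_y,\qquad \p_\perp=\frac1b\,\p_y .
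\]
These are the partial derivatives in the coordinates $(x,\int_0^yb\,d\tilde y)$. For $m\ge2$ we set
\begin{equation}\label{Xm}
\norm z_{\X^m}^2=\sum_{j\le m}\norm{\alpha^{-1/2}\p_\parallel^jz}^2+\sum_{j<m}\norm{\p_\parallel^j\p_\perp z}^2 .
\end{equation}
A \emph{solution of class $\X^m$} on $[0,T]$ is a continuous $z$ with $b\ge\frac12$ which solves the equations in $L^2_{loc}$, has bounded $\X^m$-norm, and for which $\p_\parallel^m\p_\perp z$ and $\p_\parallel^j\p_\perp^2z$, $j<m$, belong to $L^2(0,T;L^2)$.

\begin{theorem}\label{main}
There is an absolute constant $\delta>0$ with the following property. Let $m\ge2$ and $\norm{z_{in}}_{\X^m}<+\infty$. Suppose that $u_{in}|_{y=0}=0$ and, in case {\rm(D)}, that $f_{in}|_{y=0}=0$. If
\begin{equation}\label{small}
\big\|\,|u_{in}|+|f_{in}|\,\big\|_{L^\infty}\le\delta,
\end{equation}
then system \eqref{mhd} with {\rm(D)} or {\rm(N)} has a unique solution of class $\X^m$ on every interval $[0,T]$, and $|u|+|f|\le\delta$.

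Suppose further, in case {\rm(D)} only, that $(1+y)z_{in}\in L^\infty$. Then
\begin{equation}\label{unif}
\sup_{t\ge0}\norm{z(t)}_{\X^m}^2+\sum_{j\le m}\int_0^{+\infty}\norm{\p_\parallel^j\p_\perp z}^2dt<+\infty .
\end{equation}
If moreover $e^{y^2/8}z_{in}\in L^2$, then, with $C$ depending on the data,
\begin{equation}\label{decay}
\big\|e^{y^2/(32\ct)}(u,f)(t)\big\|\le
\begin{cases}C\ct^{-3/4}&\text{in case {\rm(D)}},\\ C\ct^{-1/4}&\text{in case {\rm(N)}}.\end{cases}
\end{equation}
\end{theorem}

\begin{remark}
We have $\p_\parallel=\p_x+\frac g{yb}\,y\p_y$ and $g/y=-\int_0^1\p_xf(x,\theta y)\,d\theta$. By the Hardy and Sobolev inequalities, $\norm{z_{in}}_{\X^m}$ is therefore finite for data which satisfy \eqref{small}, the compatibility conditions above, and
\[
(1+y)^l\p_x^j\p_y^lz_{in}\in L^2,\qquad j+l\le m+1 .
\]
So three derivatives suffice, and none of them has to be small. In one respect our hypothesis is stronger than that of \cite{LiXuYang}: the operator $\p_\parallel^2$ contains $(g/b)^2\p_y^2$, whereas only one normal derivative is assumed there.
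\end{remark}

\begin{remark}[The exponent $3/4$ is sharp]\label{sharp}
If $u=f$, then $v=g$ and \eqref{mhd} reduces to $(\p_t-\p_x-\p_y^2)u=0$. Hence, for $0\ne\chi\in C_c^\infty(\mathbb R)$ and $\Gamma=\ct^{-1/2}e^{-y^2/(4\ct)}$,
\[
u=f=\eps\,\chi(x+t)\,(\p_y\Gamma+2\p_y^3\Gamma)
\]
is an exact solution of problem (D). It satisfies
\[
\int_0^{+\infty}u\,dy=\eps\chi(x+t)\big(\ct^{-3/2}-\ct^{-1/2}\big),\qquad \lim_{t\to+\infty}\ct^{3/4}\norm{u(t)}>0 .
\]
For small $\eps>0$ its initial value meets every hypothesis of \cite[Theorem 1.1]{LiXuYang}, and the solution lies in the uniqueness class of that theorem. Thus the rate of almost $\ct^{-5/4}$ stated there does not hold. The reason is that the zero-mean condition is not propagated. Since the proof of global existence in \cite{LiXuYang} also relies on its propagation, we use no result of that paper.
\end{remark}

\begin{remark}
The maximum principle keeps $b$ bounded away from zero for every $\delta<1$, so it is natural to ask whether Theorem \ref{main} holds in this whole range. We have not been able to decide this. Our proof needs $\delta$ small.
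\end{remark}

Let us place the theorem among earlier works. The terms $v$ and $g$ lose one tangential derivative. Liu, Xie and Yang \cite{LXY} overcame this loss when $b$ has a positive lower bound, and proved local well-posedness of problem (N) in weighted Sobolev spaces. If $b$ degenerates, the linearized equations can be ill posed in Sobolev spaces; see \cite{LXY2}, and \cite{ZW} for three dimensions. Local well-posedness then remains true in Gevrey classes \cite{LY}.

Concerning long times, Chen, Ren, Wang and Zhang \cite{CRWZ} obtained a lifespan of almost $\eps^{-2}$ for weighted Sobolev data of size $\eps$. Global solutions for small tangentially analytic data were studied by Liu and Zhang \cite{LZ} and by Li and Xie \cite{LX}. They use the Gaussian weights and good unknowns introduced for the Prandtl equation in \cite{IV,PZ}. The closest work to ours is \cite{LiXuYang}, which carries this method over to Sobolev spaces. All these papers assume that derivatives of the data are small, and they control the nonlinear terms by decay in time. We know of no previous global result under a condition on the amplitude alone.

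Section \ref{s2} reformulates the system and states the main \emph{a priori} estimate, which is proved in Sections \ref{s3}--\ref{s5}. Theorem \ref{main} is deduced in Section \ref{s6}. Appendix \ref{appA} derives the equations for the auxiliary functions, and Appendix \ref{appB} contains the local theory.

\section{\emph{A priori} estimate}\label{s2}

\subsection{Flux coordinates and Els\"asser variables}
Following \cite[Section 5]{LXY}, we use $\psi=\int_0^yb\,d\tilde y$ as the normal variable. Put $h=\p_yf|_{y=0}$. Integrating the second equation of \eqref{mhd} over $(0,y)$ gives
\begin{equation}\label{psi}
(\p_t+u\p_x+v\p_y-\p_y^2)\psi=-h,\qquad (b\p_x+g\p_y)\psi=0 .
\end{equation}
In the variables $(t,x,\eta)$ with $\eta=\psi$, the fields $\p_\parallel,\p_\perp$ become $\p_x,\p_\eta$. The two operators in \eqref{psi} become $\p_t+u\p_x-h\p_\eta-b^2\p_\eta^2$ and $b\p_x$. Hence \eqref{mhd} takes the diagonal form
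\begin{equation}\label{sys}
L^\pm z^\pm=0,\qquad L^\pm=D^\pm-h\p_\eta-b^2\p_\eta^2,\qquad D^\pm=\p_t+(z^\mp\mp1)\p_x ,
\end{equation}
where $b=1+\frac12(z^+-z^-)$ and $h=b_\eta|_{\eta=0}$. On $\eta=0$ we have
\begin{equation}\label{bc}
z=0\ \text{ in case (D)},\qquad z^++z^-=\p_\eta(z^+-z^-)=0\ \text{ in case (N)}.
\end{equation}
In particular $h=0$ in case (N).

Conversely, given a solution of \eqref{sys}--\eqref{bc}, set $y=\int_0^\eta b^{-1}d\tilde\eta$ and define $v,g$ by \eqref{psi}. The evolution equations, the boundary conditions and $\p_xf+\p_yg=0$ follow at once. Differentiating the first identity of \eqref{psi} in $y$ and subtracting the equation for $f$ gives $\p_xu+\p_yv=0$.

From now on we work in the variables $(t,x,\eta)$ with $\alpha=\alpha(\eta)$, so that $1/\alpha=1+\iota/\eta$. This changes \eqref{Xm} only by bounded factors. Subscripts $t,x,\eta$ denote derivatives. The symbol $\int$ denotes the integral in $dx\,d\eta$, and $\int_\p$ the integral in $dx$ on $\eta=0$. For a pair $F=(F^+,F^-)$ we write $LF=(L^+F^+,L^-F^-)$. If two pairs $F,\tilde F$ satisfy \eqref{bc}, then $F\cdot\tilde F_\eta=0$ on $\eta=0$.

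\subsection{Methodology and statement of the \emph{a priori} estimate}
Let $X=b\p_x$ and $Y=\p_t+u\p_x$, so that $D^\pm=Y\mp X$. We put
\[
r=z_x,\quad w=z_\eta,\quad k=z_{\eta\eta},\qquad s=Xz,\quad \tau=Yz,\quad V=(s,\tau),
\]
and
\begin{equation}\label{kappa}
\kappa^\pm=D^\pm z^\pm=\tau^\pm\mp s^\pm=b^2k^\pm+hw^\pm .
\end{equation}

Without diffusion, \eqref{sys} is the linearly degenerate Chaplygin gas system (see \cite{Br}), for which $X$ and $Y$ commute with $D^\pm$. As a result, every nonlinear term in the equation for $V$ carries two normal derivatives, and the energy estimate for $V$ only requires a bound on $\int|w|^2|V|^2$.

The difficulty is to bound this quartic term by a small multiple of $\int|V_\eta|^2$ when only $z$ is small. Interpolation does this for $\int|w|^2|k|^2$. It fails for $\int|w|^2|r|^2$, because there is no diffusion in $x$, so here we use the equations. The time derivative of $\int(z^\pm s^\pm)^2$ produces $-\int(w^\pm s^\pm)^2$, as in Bernstein's method. The time derivative of $\int w^\mp w^\pm r^\pm$ produces $-\int(w^\mp r^\pm)^2$. The latter functional is a nonlinear version of the cross term used in hypocoercivity and in enhanced dissipation by shear flows \cite{V,BW,BCZ}: each Els\"asser variable is sheared by the other one.

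In case (D) the equation for $V$ also contains $h_t$ and $h_x$, which the usual dissipation does not control. We recover these traces from the singular weight $1/\alpha$.

\begin{definition}
A solution of \eqref{sys}--\eqref{bc} on $[0,T)$ is \emph{normalized} if $z\in C^\infty([0,T);H^\infty(\mathbb R^2_+))$, if $|z^\pm|\le\delta$, and if, in case (D), $|z^\pm(0,x,\eta)|\le\delta\eta$.
\end{definition}

The last condition can always be arranged, since the problem is invariant under
\begin{equation}\label{scale}
z\longmapsto z(t_0+\ell^2t,\ell^2x,\ell\eta).
\end{equation}

\begin{theorem}[\emph{A priori} estimate]\label{apriori}
If $\delta$ is a sufficiently small absolute constant, then every normalized solution on $[0,T)$, $T<+\infty$, satisfies
\[
\sup_{t<T}\big(\norm r^2+\norm k^2\big)+\int_0^T\big(\norm{w_x}^2+\norm{k_\eta}^2\big)dt\le M,
\]
where $M$ depends only on upper bounds for $T$, $\norm{z(0)}$ and $\norm{\alpha^{-1/2}V(0)}$. In case {\rm(N)}, $M$ does not depend on $T$. In case {\rm(D)}, if $|z(0)|\le K/\eta$, then $M$ depends on $K$ instead of $T$.
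\end{theorem}

\subsection{Weighted inequalities}
Until the end of Section \ref{s5}, the constants $c,C$ and those implied by $\lesssim$ and $\simeq$ are absolute. For $F$ vanishing on $\eta=0$ in case (D), put $\sigma=F/\eta$ and
\[
\norm F_*=\norm{\alpha^{-1/2}F},\qquad [F]^2=\int\alpha^{-1/2}\big(|F_\eta|^2+\iota|\sigma|^2\big)+\iota\int_\p|F_\eta|^2 .
\]

\begin{lemma}
We have
\begin{gather}
[F]^2\lesssim\int\big(|F_\eta|^2+\iota\eta|\sigma_\eta|^2\big)+\iota\int_\p|F_\eta|^2,\label{H1}\\
\norm{\alpha^{-3/4}F}\lesssim\norm F_*+\norm F_*^{2/3}[F]^{1/3},\label{H2}\\
\sup_\eta\alpha^{-1/4}\norm F_{L^2_x}\lesssim\norm F_*^{1/2}[F]^{1/2}.\label{H3}
\end{gather}
\end{lemma}

\begin{proof}
In case (D), Hardy's inequalities give $\int|\sigma|^2\le4\int|F_\eta|^2$ and $\int\eta^{-1/2}|\sigma|^2\le16\int\eta^{3/2}|\sigma_\eta|^2$. Then \eqref{H1} follows from $F_\eta=\sigma+\eta\sigma_\eta$, $\alpha^{-1/2}\le1+\eta^{-1/2}$ and $\eta^{3/2}\le\eta+\eta^2$. In case (N) it is trivial. H\"older's inequality with $\alpha^{-3/2}=(\alpha^{-1})^{2/3}(\alpha^{-5/2})^{1/3}$ gives \eqref{H2}. Integrating $\p_\eta(\alpha^{-1/2}|F|^2)$ gives \eqref{H3}.
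\end{proof}

For any operator $L^\pm$ of the form in \eqref{sys}, whatever its coefficients, and for scalar $F$, direct computation gives
\begin{equation}\label{point}
L^\pm\Big(\frac{F^2}\alpha\Big)=\frac{2F L^\pm F}\alpha-2b^2\big(F_\eta^2+\iota\eta\sigma_\eta^2\big)+\iota h\sigma^2 .
\end{equation}
When $z$ solves \eqref{sys}--\eqref{bc}, Appendix \ref{appA} shows that
\begin{equation}\label{transport}
\frac d{dt}\int\frac Gb=\int\frac{L^\pm G}b-\int_\p b\,G_\eta .
\end{equation}
Taking $G=(z^\pm)^2$ and adding, we get
\begin{equation}\label{L2}
\frac d{dt}\int\frac{|z|^2}b+2\int b|w|^2=0 .
\end{equation}

\begin{lemma}\label{basic}
For a smooth pair $F$, vanishing on $\eta=0$ in case {\rm(D)},
\[
\frac d{dt}\int\frac{|F|^2}{\alpha b}+c[F]^2\le2\int\frac{F\cdot LF}{\alpha b}-2\int_\p b\,F\cdot F_\eta+C\norm h_{L^\infty}^2\norm F_*^2 .
\]
\end{lemma}

\begin{proof}
Combine \eqref{point}, \eqref{transport} and \eqref{H1}. In case (D) we have $\p_\eta(|F|^2/\alpha)=|F_\eta|^2$ on $\eta=0$, which supplies the trace in $[F]^2$. The last term of \eqref{point} is absorbed by means of $\int|\sigma|^2\le2\norm{\sqrt\eta\,\sigma}\norm{\sqrt\eta\,\sigma_\eta}$.
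\end{proof}

Finally we record some interpolation inequalities. A higher-order reflection extends $z$ across $\eta=0$ and multiplies each norm $\norm{\p_x^i\p_\eta^jz}_{L^p}$, $j\le3$, by at most a constant. So the Gagliardo--Nirenberg inequalities \cite{N} hold on the half-line in homogeneous form. For $|z|\lesssim\delta$ they give
\begin{equation}\label{GN}
\begin{gathered}
\norm w_{L^4_\eta}^2\lesssim\delta\norm k_{L^2_\eta},\qquad
\norm w_{L^6_\eta}\norm k_{L^3_\eta}\lesssim\delta\norm{k_\eta}_{L^2_\eta},\\
\norm w_{L^\infty_\eta}\norm k_{L^\infty_\eta}^2\lesssim\delta\norm{k_\eta}_{L^2_\eta}^2 .
\end{gathered}
\end{equation}
For the extended function we have $\p_x\norm w_{L^2_\eta}^2=2\int w\cdot w_x\,d\eta=-2\int k\cdot r\,d\eta$ and $\p_x\norm k_{L^2_\eta}^2=-2\int k_\eta\cdot w_x\,d\eta$. Since $\norm w_{L^\infty_\eta}^2\le2\norm w_{L^2_\eta}\norm k_{L^2_\eta}$, it follows that
\begin{equation}\label{winf}
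\norm w_{L^\infty}^4\lesssim\min\big\{\norm r\norm k,\ \norm w\norm{w_x}\big\}\,\norm{w_x}\norm{k_\eta}.
\end{equation}

\section{Preliminary lemmas}\label{s3}

In Sections \ref{s3}--\ref{s5}, $z$ is a normalized solution and $\delta$ is small.

\begin{lemma}\label{barrier}
In case {\rm(D)},
\[
|z|\lesssim\delta\alpha,\qquad |h|+|w(t,x,0)|\lesssim\delta\ct^{-1/2}.
\]
If moreover $|z(0)|\le K/\eta$, then
\[
|z|\le C_K\ct^{-3/8},\qquad |h|\le C_K\ct^{-7/8},\qquad \sup_x\norm z_{L^2_\eta}\le C_K\ct^{-1/8}.
\]
\end{lemma}

\begin{proof}
With $\xi=\eta\ct^{-1/2}$ we have
\begin{equation}\label{prof}
L^\pm\big(\ct^{-p}\phi(\xi)\big)=\ct^{-p-1}\Big(-b^2\phi''-\frac\xi2\phi'-p\phi-\ct^{1/2}h\phi'\Big).
\end{equation}
Take first $p=0$ and $\phi=\int_0^\xi e^{-\theta^2-\theta}d\theta$. Then $-\phi''=(2\xi+1)\phi'$ and $\phi\ge e^{-2}\min\{1,\xi\}$. As long as $\ct^{1/2}|h|\le\frac12$, the expression \eqref{prof} is nonnegative. The maximum principle then gives $|z^\pm|\le e^2\delta\phi(\xi)$, and hence $\ct^{1/2}|h|\le e^2\delta<\frac12$. By continuity these bounds hold on $[0,T)$, which proves the first assertion.

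Next take $p=\frac38$ and $\phi=\phi_0+\xi e^{-\xi}$, where $\phi_0=e^{-\xi^2/4}\int_0^\xi e^{\theta^2/4}d\theta$. We have $\phi_0'+\frac\xi2\phi_0=1$ and $\phi_0\simeq\phi\simeq\xi/(1+\xi^2)$. Therefore
\[
-\phi''-\frac\xi2\phi'-\frac38\phi=\frac18\phi_0+\Big(2-\frac{15}8\xi+\frac12\xi^2\Big)e^{-\xi}\ge\frac c{1+\xi},
\]
because the quadratic polynomial has no real zero. Also $|\phi'|+|\phi''|\lesssim(1+\xi)^{-1}$ and $|b^2-1|+\ct^{1/2}|h|\lesssim\delta$. So \eqref{prof} is again nonnegative, and $|z|\le C_K\ct^{-3/8}\phi(\xi)$. This gives the second assertion.
\end{proof}

We now fix $\gamma\in\{0,\iota\}$ and put
\[
\Omega_j=e^{-\gamma\eta}\alpha^{-j},\qquad \beta=|h|+\frac\iota\eta+\gamma,\qquad \Theta=|V_\eta|+(\beta+|w|)|V| .
\]
The energy, the dissipation and the quartic term are
\begin{gather*}
E=\int\Omega_1\frac{|V|^2}b,\qquad \D=\int\Omega_{1/2}\big(|V_\eta|+\beta|V|\big)^2+\iota\int_\p|V_\eta|^2,\\
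\Q=\int\Omega_{3/2}|w|^2|V|^2,\qquad \G=\D+\Q .
\end{gather*}
We shall also need
\[
\lambda=\norm h_{L^\infty}^2+\gamma,\qquad \HH=\norm{(h_t,h_x)}_{L^2_x},\qquad \Lambda=(1-\gamma)\sup_x\norm z_{L^2_\eta}.
\]
The following consequences of the definitions and of Lemma \ref{barrier} are used throughout:
\begin{equation}\label{rules}
\begin{gathered}
|\Omega_j'|\lesssim\beta\Omega_j,\quad|\Omega_j''|\lesssim\beta^2\Omega_j,\quad |z|\Omega_j\lesssim\delta\Omega_{j-1},\quad \Omega_i\Omega_j=\Omega_{(i+j)/2}^2,\\
|r|+|\kappa|\lesssim|V|,\qquad|r_\eta|+|\kappa_\eta|\lesssim\Theta,\qquad\int\Omega_{1/2}\Theta^2\lesssim\G .
\end{gathered}
\end{equation}
In case (D), $z$ and $V$ are $O(\eta)$ at the wall. Hence all the integrals below converge, and the integrations by parts in $\eta$ produce no boundary terms. In case (N), the boundary terms are bounded by $\mathcal B=\int_\p|w||V|^2$.

\begin{lemma}\label{wall}
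In case {\rm(D)}, $\HH^2\lesssim\int_\p(|w_t|^2+|w_x|^2)\le\D$. In case {\rm(N)}, $\mathcal B\lesssim\delta\G$.
\end{lemma}

\begin{proof}
In case (D), $\tau_\eta=w_t$ and $s_\eta=w_x$ on $\eta=0$. In case (N), $\tau^++\tau^-=s^++s^-=0$ on $\eta=0$. By \eqref{kappa} this gives $2s^+=-b^2(k^++k^-)$, so that $|V|\lesssim|k|$ there. Now use the last inequality of \eqref{GN}, together with $|k_\eta|=|(\kappa/b^2)_\eta|\lesssim\Theta$.
\end{proof}

\begin{lemma}\label{lemP}
The quantity $P=\int\Omega_{5/2}|w|^2|\kappa|^2$ satisfies $P\lesssim\delta^2\G$.
\end{lemma}

\begin{proof}
In case (N) this is the second inequality of \eqref{GN}. In case (D), by \eqref{rules} and $|k|\lesssim|\kappa|+|h||w|$,
\[
P=-\int z\cdot\big(\Omega_{5/2}|\kappa|^2w\big)_\eta\lesssim\delta\int\Omega_{3/2}\big(|w||\kappa|\Theta+|\kappa|^3\big).
\]
A second integration by parts gives
\[
\int\Omega_{3/2}|\kappa^\pm|^3=\int\Omega_{3/2}|\kappa^\pm|\kappa^\pm\big(b^2w^\pm_\eta+hw^\pm\big)\lesssim\int\Omega_{3/2}|w||\kappa|\Theta .
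\]
Therefore $P\lesssim\delta(P\G)^{1/2}$.
\end{proof}

\section{Estimate on the auxiliary functions $s$ and $\tau$}\label{s4}

\begin{proposition}\label{propE}
We have $\ \frac d{dt}E+c\G\le C\big(\Q+\lambda E+\Lambda^2\HH^2\big)$.
\end{proposition}

\begin{proof}
\emph{Step 1 (The linear terms).} Apply Lemma \ref{basic} to the two pairs in $F=e^{-\gamma\eta/2}V$. We have $[F]^2\lesssim\D\lesssim[F]^2+\lambda E$ and
\[
LF=e^{-\gamma\eta/2}\big(LV+\gamma\,O(|V_\eta|+|V|)\big).
\]
The last term contributes at most $C\gamma\D^{1/2}\norm{\alpha^{-3/4}F}$, which by \eqref{H2} is at most $\eps\D+C_\eps\gamma E$ for any $\eps>0$. In case (N), $s$ satisfies \eqref{bc}, while $Yu=0$ and $(Yf)_\eta=u_\eta f_x$ on $\eta=0$. So the boundary term is $O(\mathcal B)$. By Lemma \ref{wall},
\begin{equation}\label{E1}
\frac d{dt}E+c\D\le2\int\Omega_1\frac{V\cdot LV}b+C\lambda E+C\delta\G .
\end{equation}

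\emph{Step 2 (The local nonlinear terms).} By Appendix \ref{appA},
\begin{equation}\label{eqV}
\begin{aligned}
L^\pm s^\pm&=2b(Xb)k^\pm-2b^2b_\eta r_\eta^\pm+(Xh)w^\pm,\\
L^\pm\tau^\pm&=2b(Yb)k^\pm-\kappa^\mp r^\pm-2b^2u_\eta r_\eta^\pm+(Yh)w^\pm .
\end{aligned}
\end{equation}
Let $\varphi$ denote smooth functions of $z$, and let $V_1,V_2$ denote components of $V$. The quantities $Xb$, $Yb$, $r$ are sums of terms $\varphi V_1$, and $\kappa=b^2k+hw$. Hence $V\cdot LV/b$ is a sum of terms of three kinds:
\[
O(|w||V|\Theta),\qquad \varphi\,k^\pm V_1V_2,\qquad \varphi\,h'w^\pm V_1\quad\text{with }h'\in\{h_t,h_x\}.
\]
In the second kind we write $k=w_\eta$ and integrate by parts. The first two kinds then contribute at most
\[
C\int\Omega_1|w||V|\Theta+C\delta\G\lesssim(\Q\G)^{1/2}+\delta\G .
\]

\emph{Step 3 (The nonlocal terms).} The third kind occurs only in case (D). Write $\Omega_1=e^{-\eta}/\alpha+\Omega^\sharp$, where $\Omega^\sharp=(1-\gamma)(1-e^{-\eta})/\alpha$. Since $e^{-\eta}\alpha^{-1/2}$ is integrable in $\eta$, the first part contributes at most $C\HH\Q^{1/2}\lesssim(\Q\G)^{1/2}$. For the second part, $|\Omega^\sharp|+\eta|\Omega^\sharp_\eta|\lesssim1-\gamma$ gives
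\[
\Big|\int\Omega^\sharp\varphi\,h'w^\pm V_1\Big|=\Big|\int h'z^\pm(\Omega^\sharp\varphi V_1)_\eta\Big|\lesssim\HH\Lambda\G^{1/2}.
\]
Insert these bounds in \eqref{E1}, add $c\Q$ to both sides, and use Young's inequality.
\end{proof}

\section{Estimate on the quartic terms}\label{s5}

Define
\[
\Q_0=\sum_\pm\int\Omega_{5/2}(w^\pm s^\pm)^2,\qquad \Q_1=\sum_\pm\int\Omega_{3/2}(w^\mp r^\pm)^2 .
\]
Since $|V|\lesssim|s|+|\kappa|$, Lemma \ref{lemP} gives
\begin{equation}\label{Qsplit}
\Q\lesssim\Q_0+\Q_1+\delta^2\G .
\end{equation}

\begin{proposition}\label{propQ0}
The functional $\I_0=\sum_\pm\int\Omega_{5/2}(z^\pm s^\pm)^2/b$ satisfies
\[
0\le\I_0\lesssim\delta^2E,\qquad \frac d{dt}\I_0+c\Q_0\le C\delta^2\big(\G+\Lambda^2\HH^2\big).
\]
\end{proposition}

\begin{proof}
The first bound follows from \eqref{rules}. For the second we use \eqref{transport}. In case (N) its two boundary terms cancel, because $z$ and $s$ both satisfy \eqref{bc}. We now fix a sign and omit it. As $Lz=0$,
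\[
L(z^2s^2)=-2b^2w^2s^2-8b^2zws\,s_\eta-2b^2z^2s_\eta^2+2z^2s\,Ls .
\]
The commutator of $L$ with $\Omega_{5/2}$ adds terms bounded by
\[
C\Omega_{5/2}\big(\beta^2z^2s^2+\beta|z||w|s^2+\beta z^2|s||s_\eta|\big).
\]
Thus, by \eqref{rules},
\[
\frac d{dt}\I_0+c\Q_0\le C\delta(\Q_0\G)^{1/2}+C\delta^2\G+2\sum_\pm\int\Omega_{5/2}\frac{z^2s\,Ls}b .
\]
Consider the three terms of $Ls$ in \eqref{eqV}. After an integration by parts, the first contributes
\[
-4\int w\big(\Omega_{5/2}z^2s\,Xb\big)_\eta+O(\delta^3\G)\lesssim\int\big(\delta\Omega_{3/2}|ws|\Theta+\delta^2\Omega_{1/2}\Theta^2\big)+\delta^3\G ,
\]
which is at most $C\delta(\Q_0\G)^{1/2}+C\delta^2\G$. The second contributes at most $C\delta^2\G$. The third occurs only in case (D), and contributes at most
\[
C\Q_0^{1/2}\Big(\int\Omega_{5/2}z^4h_x^2\Big)^{1/2}\lesssim\delta\,\Q_0^{1/2}(1+\Lambda)\HH .
\]
Young's inequality and $\HH^2\lesssim\G$ complete the proof.
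\end{proof}

To treat $\Q_1$ we put
\[
\tilde w=w-\iota e^{-\eta}w|_{\eta=0}.
\]
In case (D), $\tilde w$ vanishes at the wall. This is what allows the next functional to be bounded by the energy.

\begin{proposition}\label{propQ1}
The functional $\I_1=\sum_\pm\int\Omega_{3/2}\,\tilde w^\mp w^\pm r^\pm$ satisfies
\[
|\I_1|\lesssim\delta\big(E+\norm z^2\big),\qquad \frac d{dt}\I_1+\frac12\Q_1\le C\delta\G+C(\Q_0\G)^{1/2}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1 (Size of $\I_1$).} We have $|\I_1|\lesssim(EJ)^{1/2}$ with $J=\int\Omega_2|\tilde w|^2|w|^2$. Put $J_1=\int\Omega_0(|k|^2+|w|^2)$. From
\[
\int\Omega_0|w|^2=-\int z\cdot(\Omega_0w)_\eta\lesssim\norm zJ_1^{1/2},\qquad|k|\lesssim|V|+\delta|w|,
\]
we obtain
\begin{equation}\label{J1}
J_1\lesssim E+\norm z^2 .
\end{equation}
It remains to show that $J\lesssim\delta^2J_1$. In case (N) this is the first inequality of \eqref{GN}. In case (D), the trace and Hardy inequalities give $\int\Omega_0(|\tilde w_\eta|^2+|\tilde w/\alpha|^2)\lesssim J_1$. Using $|\tilde w|\le|w|+C\delta$, we find
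\begin{align*}
J&=-\int z\cdot\big(\Omega_2|\tilde w|^2w\big)_\eta\\
&\lesssim\delta\int\Omega_1|\tilde w||w|\Big(|\tilde w_\eta|+\frac{|\tilde w|}\alpha+|k|\Big)+\delta^2\int\Omega_1|\tilde w||k|\lesssim\delta(JJ_1)^{1/2}+\delta^2J_1 ,
\end{align*}
as required.

\emph{Step 2 (The time derivative).} We treat the upper sign, the other being symmetric. Differentiating $D^\pm z^\pm=\kappa^\pm$ and using $D^+=D^--2b\p_x$ gives
\begin{gather*}
D^+w^+=\kappa^+_\eta-w^-r^+,\qquad D^+r^+=\kappa^+_x-r^-r^+,\\
D^+w^-=\kappa^-_\eta-w^+r^--2br^-_\eta .
\end{gather*}
Also $\frac d{dt}\int G=\int(D^+G+r^-G)$ for any $G$. Hence the time derivative of $\int\Omega_{3/2}\tilde w^-w^+r^+$ equals
\[
\int\Omega_{3/2}\Big(-\tilde w^-w^-(r^+)^2+w^+r^+D^+\tilde w^-+\tilde w^-w^+\kappa^+_x+\tilde w^-r^+\kappa^+_\eta\Big)=:\sum_{j=1}^4S_j .
\]
By Lemmas \ref{barrier} and \ref{wall},
\begin{equation}\label{wt}
|\tilde w-w|\lesssim\iota\delta e^{-\eta}\le\delta\alpha\beta,\qquad\int\Omega_{1/2}\big(|D^+\tilde w^-|^2+|\tilde w_x|^2\big)\lesssim\G .
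\end{equation}
Therefore
\[
S_1\le-\frac12\int\Omega_{3/2}(w^-r^+)^2+C\delta^2\G,\qquad |S_2|\lesssim(\Q_0\G)^{1/2}.
\]
In $S_3$ we integrate by parts in $x$, and obtain
\[
|S_3|=\Big|\int\Omega_{3/2}\kappa^+\big(\tilde w^-_xw^++\tilde w^-r^+_\eta\big)\Big|\lesssim(P\G)^{1/2}+\delta\G .
\]

\emph{Step 3 (Estimate on $S_4$).} By \eqref{wt}, replacing $\tilde w^-$ with $w^-$ costs $O(\delta\G)$. An integration by parts in $\eta$ then gives
\[
S_4=-\int\Omega_{3/2}\,\kappa^+k^-r^++O\big((P\G)^{1/2}+\delta\G\big).
\]
By \eqref{kappa}, $\kappa^+k^-=k^+\kappa^-+hb^{-2}(w^+\kappa^--w^-\kappa^+)$, and the part containing $h$ contributes $O((P\G)^{1/2})$. In the remaining part we integrate by parts once more:
\[
-\int\Omega_{3/2}k^+\kappa^-r^+=\int w^+\Big(\Omega_{3/2}\,r^+\kappa^-_\eta+\kappa^-(\Omega_{3/2}r^+)_\eta\Big)+O(\delta\G).
\]
The first term on the right contains the product $w^+r^+$, so it is $O((\Q_0\G)^{1/2})$. The second is $O((P\G)^{1/2})$. Since $P\lesssim\delta^2\G$, the proposition follows.
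\end{proof}

\begin{proof}[Completing the proof of Theorem \ref{apriori}]
Set
\[
\mathcal E=E+\delta^{-3/2}\I_0+\delta^{-1/2}\I_1+\norm{z(0)}^2 .
\]
By \eqref{L2} and the last two propositions, $\mathcal E\simeq E+\norm{z(0)}^2$ for small $\delta$. Note that $\delta^{-1/2}(\Q_0\G)^{1/2}\le\delta^{-5/4}\Q_0+\delta^{1/4}\G$. Hence Propositions \ref{propE}, \ref{propQ0} and \ref{propQ1}, with \eqref{Qsplit}, give
\begin{multline*}
\frac d{dt}\mathcal E+\big(c-C\delta^{1/4}\big)\G+\big(c\delta^{-3/2}-C\delta^{-5/4}\big)\Q_0+\big(\tfrac12\delta^{-1/2}-C\big)\Q_1\\
\le C\lambda E+C\Lambda^2\HH^2 .
\end{multline*}
For a small absolute constant $\delta$ we conclude that
\begin{equation}\label{key}
\frac d{dt}\mathcal E+c\G\le C\lambda\mathcal E+C\Lambda^2\HH^2 .
\end{equation}

In case (N) the right-hand side vanishes. In case (D) we first take $\gamma=1$. Then $\Lambda=0$ and $\lambda\le2$, so $\int_0^T\HH^2dt\le Ce^{CT}\mathcal E(0)$ by Lemma \ref{wall}. Next we take $\gamma=0$. Now $\Lambda^2\le2\norm z\norm r\lesssim\mathcal E$, and Gronwall's inequality bounds $\sup\mathcal E+\int_0^T\G\,dt$.

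Suppose in addition that $|z(0)|\le K/\eta$. By Lemma \ref{barrier}, $\lambda\le C_K\ct^{-7/4}$ and $\Lambda\le C_K\ct^{-1/8}$. After a time depending only on $K$, the last term of \eqref{key} is absorbed by $c\G$. Thus the bound is independent of $T$.

It remains to return to $r$ and $k$, with $\gamma=0$. By \eqref{J1}, $\norm r^2+\norm k^2\lesssim\mathcal E$. By \eqref{rules} and \eqref{kappa}, $|w_x|+|k_\eta|\lesssim\Theta+\delta^2|w|+\delta|w|^2$. By \eqref{GN}, $\norm{|w|^2}\lesssim\delta\norm k\lesssim\delta(\norm w+\norm{k_\eta})$. Hence $\norm{w_x}^2+\norm{k_\eta}^2\lesssim\G+\norm w^2$, and \eqref{L2} completes the proof.
\end{proof}

\section{Higher derivatives and proof of Theorem \ref{main}}\label{s6}

We write $\omega=\norm w_{L^\infty}$. In the next proposition the constants depend on $n$, but $\delta$ does not.

\begin{proposition}\label{high}
Let $z$ be normalized, $n\ge0$, $Z=X^nz$ and $E_n=\int|Z|^2/(\alpha b)$. Then $\norm{\p_x^nz}_*^2\simeq E_n$, $\norm{\p_x^nw}^2\lesssim[Z]^2+\omega^2E_n$, and
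\[
\frac d{dt}E_n+c[Z]^2\le C\big(\omega^2+\omega^3+\norm w\norm{w_x}\big)E_n .
\]
\end{proposition}

\begin{proof}
For $n=0$ this is Lemma \ref{basic}. Let $n\ge1$.

\emph{Step 1 (Products).} For fixed $t$ and $\eta$ put
\[
a=\norm{\p_x^nz}_{L^2_x},\qquad d=\norm{\p_x^nw}_{L^2_x},\qquad\tilde\omega=\norm w_{L^\infty_x}.
\]
Let $\Pi_j$ denote any product $\varphi(z)\prod_i\p_x^{j_i}z^\pm$ with $j_i\ge1$ and $\sum j_i=j$. Since $|z|\lesssim\alpha$, the Gagliardo--Nirenberg inequality in $x$ gives
\begin{equation}\label{GNx}
\norm{\Pi_j}_{L_x^{2n/j}}\lesssim\alpha^{1-\frac jn}a^{\frac jn}\quad(1\le j\le n),\qquad \norm{\p_x^lw}_{L_x^{2n/l}}\lesssim\tilde\omega^{1-\frac ln}d^{\frac ln}.
\end{equation}
In particular, for $l<n$ and $\eps>0$,
\begin{equation}\label{prod}
\norm{\Pi_{n-l}\,\p_x^lw}_{L^2_x}\le C(\omega a)^{1-\frac ln}(\alpha d)^{\frac ln}\le\eps\alpha d+C_\eps\omega a .
\end{equation}
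The field $X$ is the derivative with respect to the variable $\int dx/b$, so the same interpolation applies with $X$ and $\p_x$ interchanged. Hence $a\simeq\norm Z_{L^2_x}$. Moreover $Z_\eta-b^n\p_x^nw$ is a sum of terms as in \eqref{prod}, so $d\lesssim\norm{Z_\eta}_{L^2_x}+\omega a$. This proves the first two claims. In case (D) we also have $Z_\eta=\p_x^nw$ on $\eta=0$, so that $\norm{\p_x^nh}_{L^2_x}\lesssim[Z]$.

\emph{Step 2 (Energy estimate).} The pair $Z$ satisfies \eqref{bc}, and we apply Lemma \ref{basic} to it. We have $LZ=\sum_{i<n}X^i[L,X]X^{n-1-i}z$. By \eqref{comm}, this is a sum of terms
\[
\text{(i) }\ \Pi_{n-l}\,\p_x^lk,\qquad\text{(ii) }\ \Pi_{n-l-l'}\,\p_x^lw\,\p_x^{l'}w,\qquad\text{(iii) }\ \Pi_{n-l-l'}\,\p_x^lh\,\p_x^{l'}w,
\]
with $l<n$ in (i).

We integrate the terms (i) by parts in $\eta$. In case (D) there is no boundary term, because $\Pi_{n-l}$ vanishes at the wall. In case (N), the factor with two normal derivatives is either $\p_x^lb_{\eta\eta}$, or $\p_x^lk^\pm$ with a coefficient independent of the sign. The boundary term vanishes because $\p_x^lb_\eta=0$ and $Z\cdot\p_x^lw=0$ on $\eta=0$. We are left with terms of type (ii), and with terms which by \eqref{prod} contribute at most
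\[
C[Z]\big(\eps\norm{\p_x^nw}+C_\eps\omega\norm{\alpha^{-3/4}Z}\big).
\]

By \eqref{GNx}, its analogue for $h$, and Young's inequality, the $L^2_x$-norm of a term (ii) or (iii) is at most $C(\omega d+\omega^2a+\tilde\omega\norm{\p_x^nh}_{L^2_x})$. Since $\norm{\tilde\omega}_{L^2_\eta}^2\le2\norm w\norm{w_x}$, these terms contribute at most
\[
C\Big(\omega[Z]\norm{\alpha^{-3/4}Z}+\omega^2E_n+\big(\norm w\norm{w_x}\big)^{1/2}[Z]E_n^{1/2}\Big).
\]
We conclude by \eqref{H2} and Young's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Uniqueness and the bound $|z^\pm|\le\delta$ are part of Proposition \ref{local}. Mollifying the data in $x$, at fixed $\eta$, increases none of the norms in the hypotheses. It therefore suffices to consider data lying in every $\X^n$ and to prove bounds that depend only on those norms. The stability estimate of Proposition \ref{local} then allows us to pass to the limit.

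\emph{Step 1 (Normalization).} Let $z$ be the maximal solution. It is smooth for $t>0$, and it exists as long as its $\X^2$-norm stays bounded. By Proposition \ref{local} and \eqref{emb}, there is $t_0\in[T_0/4,T_0/2]$ such that $\omega(t_0)+\norm{V(t_0)}_*\le C_0$. Here $T_0$ and $C_0\ge1$ depend only on $\norm{z_{in}}_{\X^2}$. After the change \eqref{scale} with $\ell=\delta/C_0$, the solution is normalized.

In case (D), if $(1+\eta)|z_{in}|\le K_0$, we compare $z^\pm$ on $[0,t_0]$ with the supersolution
\[
\frac{K_0}{1+\eta}\exp\int_0^t\big(8+\norm h_{L^\infty}\big)dt' .
\]
This yields the hypothesis $|z(0)|\le K/\eta$ of Theorem \ref{apriori}.

\emph{Step 2 (Global existence and \eqref{unif}).} By Theorem \ref{apriori}, \eqref{L2} and \eqref{winf}, the function $\omega^2+\omega^4+\norm w\norm{w_x}$ is integrable in time. Proposition \ref{high} then bounds
\begin{equation}\label{tang}
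\sum_{n\le m}\Big(\sup_t\norm{\p_x^nz}_*^2+\int\norm{\p_x^nw}^2dt\Big).
\end{equation}
Integration by parts gives $\norm w^2\le\norm z\norm k$ and $\norm{w_x}^2\le\norm{z_{xx}}\norm k$. So the $\X^2$-norm is bounded on bounded time intervals, and the solution is global.

Let $T_1$ be the time that Proposition \ref{local} associates with $m$ and this $\X^2$-bound. By \eqref{tang}, each interval of length $T_1/2$ contains a time at which the $\X^m$-norm is controlled. Applying Proposition \ref{local} from these times controls $N_m(z)$ on every interval of length $T_1/2$. Under the hypotheses for \eqref{unif}, none of these bounds depends on the total length of time.

\emph{Step 3 (Decay).} We return to the unscaled variables and use a Gaussian weight, as in \cite{IV,PZ,LiXuYang}. Put
\[
\vartheta=t+2,\qquad\mu=e^{\eta^2/(4\vartheta)},\qquad \mathcal M=\int\mu\frac{|z|^2}b .
\]
Since $|\eta-y|\le\delta y$, we have $\mathcal M(0)<+\infty$ and $\mu\ge e^{y^2/(16\ct)}$. By \eqref{transport},
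\begin{equation}\label{Mp}
\mathcal M'=\int\frac{|z|^2}b(\mu_t-h\mu_\eta)-\int b\big(\mu_{\eta\eta}|z|^2+4\mu_\eta z\cdot w+2\mu|w|^2\big).
\end{equation}
To see that these integrals are finite, replace $\eta$ by $\min\{\eta,R\}$ in $\mu$ and integrate the term with $\mu_{\eta\eta}$ by parts. Since $\mu_t\le-\mu_\eta^2/\mu$, this gives $\mathcal M'+c\int\mu|w|^2\le C\omega^2\mathcal M$, and we may let $R\to+\infty$.

With $F=\sqrt\mu\,z$ we have
\begin{equation}\label{osc}
\int\mu|w|^2=\int\Big(|F_\eta|^2+\Big(\frac{\eta^2}{16\vartheta^2}+\frac1{4\vartheta}\Big)|F|^2\Big)\ge\frac{1+\iota}{2\vartheta}\int\mu|z|^2 ,
\end{equation}
because the first even and odd eigenvalues of $-\p_\eta^2+\eta^2/(16\vartheta^2)$ are $1/(4\vartheta)$ and $3/(4\vartheta)$. If $b$ is replaced by $1$ and $h$ by $0$, the right-hand side of \eqref{Mp} equals $\frac1{2\vartheta}\int\mu|z|^2-2\int\mu|w|^2$. By \eqref{osc}, the error made in this replacement is at most $C\zeta\int\mu|w|^2$, where $C$ is absolute and $\zeta=\norm f_{L^\infty}+\vartheta^{1/2}\norm h_{L^\infty}$. Thus, whenever $\zeta$ is small,
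\[
\mathcal M'\le\frac1\vartheta\Big(-\frac12-\iota+C\zeta\Big)\mathcal M .
\]

In case (D), Lemma \ref{barrier} gives $\zeta=O(\ct^{-3/8})$ for large $t$. In case (N), $\zeta\le\delta$ first gives $\mathcal M=O(\ct^{-1/4})$. Then \eqref{agmon} and \eqref{unif} give $\zeta=O(\ct^{-1/32})$. In both cases $\zeta/\vartheta$ is integrable at infinity. Hence $\mathcal M=O(\ct^{-1/2-\iota})$, which is \eqref{decay}.
\end{proof}

\appendix

\section{Equations for $s$ and $\tau$}\label{appA}

Let $\mathcal A=b^2\p_\eta^2+h\p_\eta$, so that $L^\pm=Y\mp X-\mathcal A$. System \eqref{sys} reads
\[
Yu-Xb=\mathcal Au,\qquad Yb-Xu=\mathcal Ab .
\]
Therefore $[Y,X]=(\mathcal Ab)\p_x$. Moreover
\begin{align*}
[X,\mathcal A]&=X(b^2)\p_\eta^2+(Xh)\p_\eta-(\mathcal Ab)\p_x-2b^2b_\eta\p_x\p_\eta,\\
[Y,\mathcal A]&=Y(b^2)\p_\eta^2+(Yh)\p_\eta-(\mathcal Au)\p_x-2b^2u_\eta\p_x\p_\eta .
\end{align*}
Since $\mathcal A(u\mp b)=\kappa^\mp$, we obtain
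\begin{equation}\label{comm}
\begin{aligned}
{}[L^\pm,X]&=2b(Xb)\p_\eta^2-2b^2b_\eta\p_x\p_\eta+(Xh)\p_\eta,\\
[L^\pm,Y]&=2b(Yb)\p_\eta^2-\kappa^\mp\p_x-2b^2u_\eta\p_x\p_\eta+(Yh)\p_\eta .
\end{aligned}
\end{equation}
Applying these operators to $z^\pm$ gives \eqref{eqV}.

Next, $D^\pm b=\mathcal Ab+br^\mp$, that is,
\[
\p_t\frac1b+\p_x\frac{z^\mp\mp1}b=-b_{\eta\eta}+h\,\p_\eta\frac1b .
\]
Hence
\[
\frac d{dt}\int\frac Gb=\int\frac{L^\pm G}b+\int\Big(bG_\eta-b_\eta G+\frac{hG}b\Big)_\eta .
\]
On $\eta=0$ we have $b_\eta=h/b$ in both cases, and \eqref{transport} follows.

\section{Local well-posedness}\label{appB}

The local theory of \cite{LXY} covers neither case (D) nor our regularity, so we include a proof. On $[0,T]$ with $T\le1$, put $N_m=A_m+B_m$, where
\begin{gather*}
A_m(z)=\sum_{j\le m}\Big(\sup_t\norm{\p_x^jz}_*+\big\|[\p_x^jz]\big\|_{L^2_t}\Big),\\
B_m(z)=\sum_{j<m}\Big(\sup_t\norm{\p_x^jw}+\norm{\p_x^jk}_{L^2_tL^2}\Big).
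\end{gather*}
The elementary inequality
\begin{equation}\label{agmon}
\norm F_{L^\infty}^4\lesssim\norm F\norm{F_x}\norm{F_\eta}\norm{F_{x\eta}}
\end{equation}
gives
\begin{equation}\label{emb}
\norm r_{L^8_tL^\infty}+\norm w_{L^4_tL^\infty}+\norm{\alpha^{-1/4}w}_{L^4_tL^2_\eta L^\infty_x}\lesssim N_2(z).
\end{equation}

\begin{proposition}\label{local}
Let $z_{in}$ be as in the first part of Theorem \ref{main}. There are $T_0>0$, depending only on $m$ and an upper bound for $\norm{z_{in}}_{\X^2}$, and a solution of \eqref{sys}--\eqref{bc} on $[0,T_0]$ such that $|z^\pm|\le\delta$ and
\[
N_m(z)\le C(m,\norm{z_{in}}_{\X^m}),\qquad \sup_{t\le T_0/2}t\norm{z_t}_*\le C(\norm{z_{in}}_{\X^2}).
\]
Any two solutions of class $\X^2$ on $[0,T]$ satisfy $\norm{(z_1-z_2)(t)}_*\le C\norm{(z_1-z_2)(0)}_*$, where $C$ depends on $T$ and on their norms in that class. If $z_{in}$ lies in every $\X^n$, then $z$ is a smooth function of $t>0$ with values in $H^\infty$.
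\end{proposition}

\begin{proof}
\emph{Step 1 (The linear problem).} Let $\bar z$ satisfy \eqref{bc}, $|\bar z^\pm|\le\delta$ and $N_2(\bar z)\le R$. Let $\bar L$ be the operator of \eqref{sys} with coefficients formed from $\bar z$. Consider $\bar LF=G$ with the conditions \eqref{bc}. Integrating \eqref{point} against $dx\,d\eta$ and using \eqref{H1}, we get
\[
\frac d{dt}\norm F_*^2+c[F]^2\le C\norm{\bar r}_{L^\infty}\norm F_*^2+C\big(\norm{\bar w}_{L^\infty}[F]+\norm{\alpha^{-1/4}G}\big)\norm{\alpha^{-3/4}F}.
\]
By \eqref{H2}, the resulting Gronwall factor is $C(1+\norm{\bar r}_{L^\infty}+\norm{\bar w}_{L^\infty}^3)$, whose integral is at most $C(R)T^{1/4}$. Also $\norm{\alpha^{-3/4}F}_{L^6_tL^2}\lesssim A_0(F)$. A second estimate is obtained by testing the equation with $-F_{\eta\eta}$ and treating the transport in $x$ as a source. Thus, for $T\le T(R)$,
\begin{equation}\label{lin}
\begin{aligned}
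A_0(F)&\lesssim\norm{F(0)}_*+T^{1/12}\norm{\alpha^{-1/4}G}_{L^{4/3}_tL^2},\\
B_1(F)&\lesssim\norm{F_\eta(0)}+\norm{F_x}_{L^2_tL^2}+\norm G_{L^2_tL^2}.
\end{aligned}
\end{equation}
These estimates, and those of Step 2, are unchanged if $-\eps\p_x^2$ is added to $\bar L$. The linear problem is therefore solved by parabolic regularization and smoothing of the coefficients. If $G=0$, we may also test with the odd truncation $\operatorname{sgn}(F^\pm)(|F^\pm|-\delta)_+$. This produces no boundary term and shows that the bound $|F^\pm|\le\delta$ is propagated.

\emph{Step 2 (Commutators).} Let $\bar Lz=0$ and $z(0)=z_{in}$. Then
\[
\bar L^\pm\p_x^nz^\pm=-[\p_x^n,\bar z^\mp]r^\pm+[\p_x^n,\bar b^2]k^\pm+[\p_x^n,\bar h]w^\pm=:G_n^\pm .
\]
At fixed $\eta$, the Moser inequalities in $x$ give
\begin{align*}
\norm{G_n}_{L^2_x}\lesssim{}&\norm{\bar r}_{L^\infty_x}\norm{(\p_x^nz,\p_x^{n-1}k)}_{L^2_x}+\norm{\p_x^n\bar z}_{L^2_x}\norm{(r,k)}_{L^\infty_x}\\
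&+\norm{\bar h}_{L^\infty}\norm{\p_x^nw}_{L^2_x}+\norm{\p_x^n\bar h}_{L^2_x}\norm w_{L^\infty_x}.
\end{align*}
In the products containing $k$, we bound the factor formed from $\bar z$, with the weight $\alpha^{-1/4}$, in $L^4_tL^\infty_\eta$ by \eqref{H3}. In the other products we use \eqref{emb}. This yields, for $n\le m$,
\begin{equation}\label{Gn}
\norm{\alpha^{-1/4}G_n}_{L^{4/3}_tL^2}\lesssim\mathcal N_m:=N_2(\bar z)N_m(z)+N_2(z)N_m(\bar z).
\end{equation}

For $n<m$ we also need $G_n$ in $L^2_tL^2$. There the first and third commutators are $O(T^{1/4}\mathcal N_m)$, since $\norm{\p_x^n\bar h}_{L^2_x}^2\lesssim\norm{\p_x^n\bar w}\norm{\p_x^n\bar k}$. The second is a sum of products $\p_x^i(\bar b^2)\,\p_x^{n-i}k$ with $i\ge1$. For $n=1$ we estimate the factors in $L^4_xL^\infty_\eta$ and $L^4_xL^2_\eta$, and get the bound
\begin{equation}\label{sub1}
C\big(A_2(\bar z)B_2(\bar z)\big)^{1/2}B_1(z)^{3/4}B_2(z)^{1/4}.
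\end{equation}
For $m\ge3$ we use $L^2_xL^\infty_\eta$ and $L^\infty_xL^2_\eta$ instead, and get
\begin{equation}\label{sub2}
C\big(N_{m-1}(\bar z),N_{m-1}(z)\big)\big(1+N_m(\bar z)+N_m(z)\big)^{1/2}.
\end{equation}

\emph{Step 3 (Iteration).} We iterate the map $\bar z\mapsto z$, starting from $\bar z=0$. Choose $R_1=C(1+\norm{z_{in}}_{\X^2})$, then $R_2$ so large that $R_2\ge CR_1(R_1R_2)^{2/3}$, and then $T$ small. By \eqref{lin}--\eqref{sub1}, the bounds $A_2+B_1\le R_1$ and $B_2\le R_2$ pass from $\bar z$ to $z$. If also $C_m(R_1+R_2)T^{1/12}\le\frac14$, then \eqref{Gn}, \eqref{sub2} and induction on $m$ show that $N_m$ is bounded along the iteration.

Let $z_1,z_2$ be the images of $\bar z_1,\bar z_2$, and put $\bar F=\bar z_1-\bar z_2$. Then
\begin{equation}\label{diff}
\bar L_1^\pm(z_1-z_2)^\pm=-\bar F^\mp r_2^\pm+(\bar b_1^2-\bar b_2^2)k_2^\pm+(\bar h_1-\bar h_2)w_2^\pm .
\end{equation}
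Estimating the right-hand side as in \eqref{Gn}, we obtain
\[
A_0(z_1-z_2)\le C\norm{(z_1-z_2)(0)}_*+C(R)T^{1/12}A_0(\bar F).
\]
So the iterates converge to a solution. This estimate uses only the unweighted part of $N_2$. Applied on successive short intervals, it proves the stability assertion.

\emph{Step 4 (Time derivatives).} Apply \eqref{diff} to $z(t+\eps)$ and $z(t)$, and put $F=t\eps^{-1}(z(t+\eps)-z(t))$. The equation for $F$ has the additional source $F/t$. Its contribution to the energy estimate is at most
\[
C\norm{F/t}\norm{F/\alpha}\lesssim\norm{F/t}\big(\norm F+[F]\big).
\]
By \eqref{sys}, $z_t$ is bounded in $L^2_tL^2$. Hence $A_0(F)\le C(R)$ uniformly in $\eps$, which gives the bound on $t\norm{z_t}_*$.

Finally, suppose that $z_{in}$ lies in every $\X^n$. Restarting finitely many times shows that $N_n(z)$ is finite on $[0,T_0]$ for each $n$. The same argument with difference quotients and a cut-off in time, followed by the second estimate in \eqref{lin}, then applies inductively to all $\p_t^i\p_x^jz$ for $t>0$. The normal derivatives are recovered from $b^2k^\pm=D^\pm z^\pm-hw^\pm$.
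\end{proof}

\begin{thebibliography}{99}

\bibitem{BW} M. Beck and C. E. Wayne, Metastability and rapid convergence to quasi-stationary bar states for the two-dimensional Navier--Stokes equations, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 143 (2013), 905--927.

\bibitem{BCZ} J. Bedrossian and M. Coti Zelati, Enhanced dissipation, hypoellipticity, and anomalous small noise inviscid limits in shear flows, \emph{Arch. Ration. Mech. Anal.} 224 (2017), 1161--1204.

\bibitem{Br} Y. Brenier, Solutions with concentration to the Riemann problem for the one-dimensional Chaplygin gas equations, \emph{J. Math. Fluid Mech.} 7 (2005), S326--S331.

\bibitem{CRWZ} D. Chen, S. Ren, Y. Wang and Z. Zhang, Long time well-posedness of the MHD boundary layer equation in Sobolev space, \emph{Anal. Theory Appl.} 36 (2020), 1--18.

\bibitem{GP} D. G\'erard-Varet and M. Prestipino, Formal derivation and stability analysis of boundary layer models in MHD, \emph{Z. Angew. Math. Phys.} 68 (2017), Paper No. 76.

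\bibitem{IV} M. Ignatova and V. Vicol, Almost global existence for the Prandtl boundary layer equations, \emph{Arch. Ration. Mech. Anal.} 220 (2016), 809--848.

\bibitem{LX} S. Li and F. Xie, Global solvability of 2D MHD boundary layer equations in analytic function spaces, arXiv:2103.08798.

\bibitem{LiXuYang} W.-X. Li, Z. Xu and A. Yang, Global well-posedness of the MHD boundary layer equations in the Sobolev space, arXiv:2409.11009 (version of September 2024).

\bibitem{LY} W.-X. Li and T. Yang, Well-posedness of the MHD boundary layer system in Gevrey function space without structural assumption, \emph{SIAM J. Math. Anal.} 53 (2021), 3236--3264.

\bibitem{LXY2} C.-J. Liu, F. Xie and T. Yang, A note on the ill-posedness of shear flow for the MHD boundary layer equations, \emph{Sci. China Math.} 61 (2018), 2065--2078.

\bibitem{LXY} C.-J. Liu, F. Xie and T. Yang, MHD boundary layers theory in Sobolev spaces without monotonicity I: Well-posedness theory, \emph{Comm. Pure Appl. Math.} 72 (2019), 63--121.

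\bibitem{LZ} N. Liu and P. Zhang, Global small analytic solutions of MHD boundary layer equations, \emph{J. Differential Equations} 281 (2021), 199--257.

\bibitem{N} L. Nirenberg, On elliptic partial differential equations, \emph{Ann. Scuola Norm. Sup. Pisa} (3) 13 (1959), 115--162.

\bibitem{PZ} M. Paicu and P. Zhang, Global existence and the decay of solutions to the Prandtl system with small analytic data, \emph{Arch. Ration. Mech. Anal.} 241 (2021), 403--446.

\bibitem{V} C. Villani, Hypocoercivity, \emph{Mem. Amer. Math. Soc.} 202 (2009), no. 950.

\bibitem{ZW} M. Zhang and Z. Wu, Linear ill-posedness of three-dimensional MHD boundary layer equations, arXiv:2609.14532.

\end{thebibliography}

\end{document}
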